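\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sp}{\operatorname{Sp}}
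\newcommand{\val}{\operatorname{val}}

\title[General position for theta characteristics]{A general position theorem for the theta hyperplanes and theta constants of a general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A general canonical curve of genus $g$ has $2^{g-1}(2^g-1)$ theta hyperplanes. In genus four these are the 120 tritangent planes of a space sextic. Tropicalization collects them in groups of $2^{g-1}$, and their monodromy group is only doubly transitive. We prove that they are nevertheless in linearly general position, in every genus, and already on a general trigonal curve.

We also bound from below the number of theta constants that occur in an equation of the Jacobian locus. Any $3g-O(\sqrt g\log^2 g)$ even theta constants are algebraically independent on this locus, however their characteristics are chosen. This is asymptotically optimal, since any $3g-1$ of them are dependent. The proof constructs, by averaging, a tropical degeneration adapted to the given characteristics.
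\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The 28 bitangents of a plane quartic and the 120 tritangent planes of a space sextic are the first two members of a classical sequence. A general complex canonical curve $C\subset\pr^{g-1}$ has $2^{g-1}(2^g-1)$ hyperplanes that are tangent to $C$ wherever they meet it, one for each odd theta characteristic. They are called \emph{theta hyperplanes}, and they determine the curve~\cite{CS}. Their coefficients are the gradients of the odd theta functions at the origin. The even theta characteristics supply a second set of invariants, the \emph{theta constants}. The classical Schottky problem asks for the relations among these.

Tropical geometry shows that theta hyperplanes cluster when the curve degenerates. A metric graph of genus $g$ has $2^g-1$ effective theta characteristics~\cite{Zha}, and each is the specialization of $2^{g-1}$ odd ones~\cite{JL}. The case of space sextics was developed in~\cite{HL,CLMR}. Recently, Cueto, Markwig and Ren~\cite{CMR} determined, for generic lifts, how the eight planes in each group are distributed among tropical planes. All eight can have the same tropicalization.

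This raises the question of whether any special position among theta characteristics persists on a general curve. The usual uniform position argument does not settle it. The monodromy group $\Sp_{2g}(\FF_2)$ is only doubly transitive on the odd theta characteristics, so their subsets fall into many orbits, from affinely independent sets to whole affine subspaces. Moreover, a general curve is very special from the point of view of theta functions, because the locus $\cJ_g$ of period matrices of curves has dimension $3g-3$ in a space of dimension $g(g+1)/2$.

Our first theorem answers the question for linear relations, in every genus.

\begin{theorem}\label{thm:hyperplanes}
Let $C$ be a general curve, or a general trigonal curve, of genus $g\geq 3$. Then any $g$ of its theta hyperplanes are linearly independent. In other words, no $g$ of them have a point in common.
\end{theorem}

Thus no Jacobian determinant of $g$ distinct odd theta functions vanishes identically on $\cJ_g$. The non-vanishing of such determinants on the whole Siegel space was studied by Salvati Manni~\cite{SM}; see also~\cite{GSM}. For $g\geq4$, non-vanishing on the Siegel space does not imply non-vanishing on $\cJ_g$. The theorem fails for hyperelliptic curves, so gonality three is optimal.

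Our second theorem concerns polynomial relations of arbitrary degree. We call a set of theta constants \emph{independent} if no non-zero homogeneous polynomial in them vanishes on $\cJ_g$. By a dimension count, an independent set has at most $3g-2$ elements.

\begin{theorem}\label{thm:constants}
There is an absolute constant $c$ such that, for all $g\geq 2$, every set of at most $3g-c\sqrt g\,(\log g)^2$ even theta constants is independent.
\end{theorem}

Hence the least number of theta constants occurring in an equation of the Jacobian locus is $(3+o(1))g$. The known explicit equations, such as those of Farkas, Grushevsky and Salvati Manni~\cite{FGSM}, involve exponentially many. We are not aware of an earlier lower bound of the right order. We do not reach the exact value $3g-2$, which is false in genus two and which we leave open for large $g$.

Both theorems have tropical consequences. The first says that generic edge lengths alone force general position, with no genericity assumption on the lift.

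\begin{corollary}\label{cor:tropical}
Let $\K$ be a complete, non-trivially valued, algebraically closed non-Archimedean field of residue characteristic zero, and let $g\geq 3$.
\begin{enumerate}[(i)]
\item For each connected trivalent graph $G$ of genus $g$ there are finitely many hyperplanes in $\RR^{E(G)}$ with the following property. Every smooth genus $g$ curve over $\K$ whose skeleton is $G$, with edge lengths outside these hyperplanes, satisfies the conclusion of Theorem~\ref{thm:hyperplanes}.
\item For a set of theta constants as in Theorem~\ref{thm:constants}, every tuple in the value group is, up to a common summand, the tuple of their valuations at some smooth curve over $\K$.
\end{enumerate}
\end{corollary}

In both proofs the degeneration is chosen after the characteristics. For Theorem~\ref{thm:constants} we start from the expansion of theta constants near diagonal period matrices, which goes back to Poincar\'e and Fay~\cite{Fay} and was used in~\cite{FGSM}. The new ingredient is a symplectic basis in which the leading terms of the given theta constants are multiplicatively independent.

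Section~\ref{sec:prelim} fixes notation and states the classical results we use. Section~\ref{sec:hyperplanes} proves Theorem~\ref{thm:hyperplanes}. In Section~\ref{sec:frames} we reduce Theorem~\ref{thm:constants} to a statement about sign vectors. Section~\ref{sec:moves} contains the main construction, and Section~\ref{sec:proof} completes the proof. Section~\ref{sec:final} proves Corollary~\ref{cor:tropical} and discusses sharpness.

\section{Theta characteristics and degenerations of period matrices}\label{sec:prelim}

Let $V=\FF_2^{2g}$, with symplectic form $\langle\,,\rangle$ and standard symplectic basis $a_1,b_1,\dots,a_g,b_g$. A \emph{characteristic} is a function $q\colon V\to\FF_2$ with
\[q(v+v')=q(v)+q(v')+\langle v,v'\rangle.\]
It is determined by the vectors $\epsilon=(q(a_i))_i$ and $\delta=(q(b_i))_i$ in $\{0,1\}^g$, and its parity is that of $\epsilon\cdot\delta$. A sum of an odd number of characteristics is a characteristic. A sum of an even number is a linear form $\langle x,\cdot\rangle$. We set
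\[
\theta_q(\tau,z)=\sum_{m\in\ZZ^g+\epsilon/2}\exp\bigl(\pi\ii\, m^t\tau m+2\pi\ii\, m^t(z+\delta/2)\bigr).
\]
We write $\theta_q(\tau)$ and $\nabla\theta_q(\tau)$ for the value and the gradient at $z=0$.

\begin{remark}\label{rm:symmetry}
The group $\Sp_{2g}(\ZZ)$ preserves $\cJ_g$ and permutes the characteristics through its quotient $\Sp(V)$. By the transformation formula~\cite[Chapter V]{Igu}, it permutes the theta constants up to constants and a common nowhere vanishing factor. It permutes the odd gradients up to non-zero scalars and a common invertible matrix. In particular, independence of a set of theta constants depends only on the $\Sp(V)$-orbit of their characteristics.
\end{remark}

\begin{remark}\label{rm:primeForm}
Let $C$ have period matrix $\tau$ and normalized differentials $\omega=(\omega_1,\dots,\omega_g)$, and let $q$ be odd. The differential $\omega_q=\nabla\theta_q(\tau)\cdot\omega$ is non-zero exactly when the corresponding theta characteristic has $h^0=1$, and then it defines the theta hyperplane. In that case $\theta_q(\tau,\int_{p'}^{p}\omega)\neq0$ whenever $p\neq p'$ and neither point is a zero of $\omega_q$. See~\cite[Chapter IIIb, \S1]{Mum}.
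\end{remark}

We need the leading terms of two degenerations. Both are in~\cite[Chapter III]{Fay}, the second on p.~45. Complete expansions are given in~\cite{Yam,HN}.

\begin{theorem}[Fay]\label{thm:fay}
\leavevmode
\begin{enumerate}[(i)]
\item Suppose that smooth curves of genus $g$ degenerate to the nodal curve obtained by identifying two points $p\neq p'$ of a smooth curve $C'$ of genus $g-1$. In suitable bases, their period matrices are $\left(\begin{smallmatrix}\tau'&y\\ y^t&w\end{smallmatrix}\right)$, where $\tau'$ tends to a period matrix of $C'$, the vector $y$ tends to $\int_{p'}^p\omega$, and $\operatorname{Im}w\to\infty$.
\item Let $g\geq3$. Fix $\sigma_1,\dots,\sigma_g$ in the upper half-plane, distinct $x_1,\dots,x_g\in\CC$, and $c_1,\dots,c_g\in\CC^*$. There are matrices $\tau(s)\in\cJ_g$ such that, as $s\to0^+$,
\[\tau_{ii}(s)\to\sigma_i\qquad\text{and}\qquad s^{-2}\tau_{ij}(s)\to\frac{c_ic_j}{(x_i-x_j)^2}\quad\text{for }i\neq j.\]
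\end{enumerate}
\end{theorem}

The curves in (ii) are smoothings of a projective line with elliptic tails attached at $x_1,\dots,x_g$. Our last input concerns trigonal curves. Irreducibility is classical, and the monodromy statement follows from~\cite{Hil}; see also~\cite{BL}.

\begin{theorem}\label{thm:hurwitz}
The Hurwitz space of connected, simply branched triple covers of $\pr^1$ of genus $g\geq1$ is irreducible. Its monodromy on $H_1(C,\FF_2)$ is the full symplectic group.
\end{theorem}

\section{Proof of the general position theorem for theta hyperplanes}\label{sec:hyperplanes}

Given $g$ odd characteristics, we pinch a cycle on which all of them vanish. Their gradients then have a single relation in the limit. The choice of a dual cycle changes signs in the next term of the expansion, and some choice destroys this relation.

\begin{proof}[Proof of Theorem~\ref{thm:hyperplanes}]
We show by induction on $g\geq1$ that any $g$ odd gradients are linearly independent on a general simple triple cover of genus $g$. This is an open condition on the irreducible space $\cM_g$, so the statement for general curves follows. For $g=1$ it says that the odd theta function has a simple zero.

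Let $g\geq2$ and suppose that the statement fails. By Theorem~\ref{thm:hurwitz}, the Hurwitz space with level two structure is irreducible. Hence a fixed set $Z$ of $g$ odd characteristics has dependent gradients at every period matrix of every simple triple cover. By Remark~\ref{rm:symmetry}, so does every $\Sp(V)$-translate of $Z$.

Choose $a\in V$ as in Lemma~\ref{lm:vanishingCycle} below. Since $q(a)=0$, each $q\in Z$ descends to an odd characteristic $q'$ on $a^\perp/\langle a\rangle$. Two of these agree only if the original forms differ by $\langle a,\cdot\rangle$. So at least $g-1$ of them are distinct. Fix a symplectic basis of $a^\perp/\langle a\rangle$.

For each $b$ with $\langle a,b\rangle=1$, lift this basis to $\{a,b\}^\perp$ and append the pair $(a,b)$. In the resulting basis of $V$, the first $g-1$ coordinates of $q$ are those of $q'$, independently of $b$. The last ones are $\epsilon_g=0$ and $\delta_g=q(b)$. We write $q_b$ for the characteristic with these coordinates in the standard basis. The set $Z_b=\{q_b:q\in Z\}$ is a translate of $Z$.

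Let $f\colon C'\to\pr^1$ be a general simple triple cover of genus $g-1$. By induction, all differentials $\omega_{q'}$ on $C'$ are non-zero, whatever the marking. Choose $p\neq p'$ in an unramified fiber $f^{-1}(x_0)$ that avoids their zeros. Over a small disc around $x_0$, replace the two sheets through $p$ and $p'$ by the annulus $\zeta^2=(x-x_0)^2-s$. This gives simple triple covers of genus $g$ that degenerate as in Theorem~\ref{thm:fay}(i). Let $\tau_0$ and $y_0$ be the limits of $\tau'$ and $y$. Grouping the theta series by its last index, we get
\[
\theta_{q_b}\bigl(\tau,(z',z_g)\bigr)=\sum_{m\in\ZZ}(-1)^{m\,q(b)}e^{\pi\ii m^2w+2\pi\ii mz_g}\,\theta_{q'}(\tau',z'+my).
\]
Divide the last coordinate of the gradient by $4\pi\ii\, e^{\pi\ii w}$. Since $\theta_{q'}$ is odd, the result tends to
\begin{equation}\label{eq:limitRows}
\bigl(\nabla\theta_{q'}(\tau_0),\ (-1)^{q(b)}\theta_{q'}(\tau_0,y_0)\bigr).
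\end{equation}
Thus the $g$ vectors~\eqref{eq:limitRows} are dependent for every $b$.

By induction, the vectors $\nabla\theta_{q'}(\tau_0)$ span $\CC^{g-1}$. They therefore satisfy a unique relation $(\gamma_q)_{q\in Z}$ up to scaling. Put $d_q=\gamma_q\,\theta_{q'}(\tau_0,y_0)$. By Remark~\ref{rm:primeForm}, not all $d_q$ vanish. We have shown that
\begin{equation}\label{eq:signedSum}
\sum_{q\in Z}(-1)^{q(b)}d_q=0\qquad\text{whenever }\langle a,b\rangle=1.
\end{equation}

Suppose first that $q_1,q_2\in Z$ differ by $\langle a,\cdot\rangle$. Then $q_1'=q_2'$, so $d$ is supported on this pair and $d_{q_1}=-d_{q_2}$. As $q_1(b)\neq q_2(b)$, the sum~\eqref{eq:signedSum} is non-zero. If there is no such pair, then for all $q_1\neq q_2$ the linear form $q_1+q_2$ is non-constant on the affine hyperplane $\langle a,\cdot\rangle=1$. The functions $(-1)^{q(b)}$ are then pairwise orthogonal on this hyperplane, and~\eqref{eq:signedSum} forces $d=0$. Both cases give a contradiction.
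\end{proof}

It remains to produce the cycle used in the proof.

\begin{lemma}\label{lm:vanishingCycle}
Let $Z$ be a set of $g\geq2$ characteristics. There is a non-zero $a\in V$ such that $q(a)=0$ for all $q\in Z$ and at most one pair of elements of $Z$ differs by $\langle a,\cdot\rangle$.
\end{lemma}

\begin{proof}
Fix $q_0\in Z$ and write $q=q_0+\langle x_q,\cdot\rangle$. The span $H$ of the $x_q$ has dimension at most $g-1$, and all elements of $Z$ agree on $H^\perp$. Recall that a quadratic form over $\FF_2$ in at least three variables has a non-trivial zero.

If $\dim H=g-1$, then $Z$ is affinely independent, so distinct pairs have distinct differences. Since $\dim H^\perp=g+1\geq3$, we can take any non-trivial zero of $q_0$ in $H^\perp$. Otherwise $\dim H^\perp-\dim H\geq4$. Then $H^\perp$ contains a three-dimensional subspace meeting $H$ trivially, and we take a non-trivial zero of $q_0$ in it.
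\end{proof}

\section{Frames and their tropical spans}\label{sec:frames}

Lemma~\ref{lm:vanishingCycle} has no analogue for sets of nearly $3g$ characteristics, which need not vanish simultaneously on any cycle. We will use a total degeneration instead. Fix a set $Z$ of $n$ even characteristics. We multiply vectors of $\RR^Z$ entrywise and write $f\cdot f'$ for the standard inner product. For $v\in V$, let $\chi_v\in\RR^Z$ be the vector with entries $\chi_v(q)=(-1)^{q(v)}$.

A pair $(a,b)$ in $V$ is \emph{hyperbolic} if $\langle a,b\rangle=1$. Its \emph{parity vector} $\varphi$ has entries $(-1)^{q(a)q(b)}$. Checking the four cases gives
\begin{equation}\label{eq:parity}
2\varphi-1=\chi_a+(1-\chi_a)\chi_b.
\end{equation}

\begin{definition}
A \emph{frame} $\cF$ is a sequence $(a_1,b_1),\dots,(a_s,b_s)$ of mutually orthogonal hyperbolic pairs. Let $\varphi_i$ be their parity vectors, and set $u_i=\varphi_1\cdots\varphi_i$ and $u_0=1$. The \emph{tropical span} of $\cF$ is
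\[
U(\cF)=\operatorname{span}\{1,\ \chi_{a_i},\ \varphi_i,\ u_i:1\leq i\leq s\}\subseteq\RR^Z.
\]
\end{definition}

\begin{remark}
When $s=g$, the three families of vectors correspond to the loops, the stems and the spine edges of a caterpillar graph with a loop at each leaf. Since $u_1=\varphi_1$, $u_{g-1}=\varphi_g$ and $u_g=1$, we have $\dim U(\cF)\leq 3g-2$.
\end{remark}

The next statement reduces Theorem~\ref{thm:constants} to combinatorics.

\begin{proposition}\label{pr:criterion}
Let $g\geq3$. If $U(\cF)=\RR^Z$ for some frame $\cF$, then the theta constants $\theta_q$ with $q\in Z$ are independent.
\end{proposition}

\begin{proof}
Extend $\cF$ to a symplectic basis. By Remark~\ref{rm:symmetry}, we may assume that it is the standard one. For $q\in Z$, let $q_i$ be the genus one characteristic $(q(a_i),q(b_i))$. Let $I(q)$ be the set of $i$ for which $q_i$ is odd. It has even size.

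Expanding the theta series in the off-diagonal entries of $\tau$ gives
\[
\theta_q(\tau)=\exp\Bigl(\frac1{2\pi\ii}\sum_{i<j}\tau_{ij}\,\partial_{z_i}\partial_{z_j}\Bigr)\prod_{i=1}^g\theta_{q_i}(\tau_{ii},z_i)\Big|_{z=0}.
\]
In a non-zero term, each factor with $i\in I(q)$ is differentiated at least once. So the terms of lowest degree correspond to the perfect matchings of $I(q)$. Along the family of Theorem~\ref{thm:fay}(ii), the quotient $\theta_q(\tau(s))/s^{|I(q)|}$ therefore tends to
\[
A_q=\prod_{i\notin I(q)}\theta_{q_i}(\sigma_i)\ \prod_{i\in I(q)}d_i\ \sum_{M}\prod_{\{i,j\}\in M}\frac1{(x_i-x_j)^2}.
\]
Here $M$ runs over these matchings, and $d_i$ is $(2\pi\ii)^{-1/2}c_i$ times the derivative at zero of the odd theta function of modulus $\sigma_i$. The $d_i$ can take arbitrary non-zero values.

Suppose that a non-zero homogeneous polynomial $F$ in the $\theta_q$ vanishes on $\cJ_g$. Give $\theta_q$ the weight $|I(q)|$, and let $F_0$ be the part of $F$ of lowest weight. Then $F_0((A_q)_q)=0$ for all values of the parameters. We substitute
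\[
\sigma_i=4\ii\lambda_iT/\pi,\qquad d_i=e^{\mu_iT},\qquad x_i=e^{\nu_iT},
\]
with $\lambda_i>0$, $\mu_i\in\RR$ and $\nu_1<\dots<\nu_g$, and let $T\to\infty$.

For even $q_i$, the value $\theta_{q_i}(\sigma_i)$ is asymptotic to $2e^{-\lambda_iT}$ if $q(a_i)=1$, and tends to $1$ otherwise. A pair $i<j$ in a matching contributes asymptotically $e^{-2\nu_jT}$. Write $I(q)=\{i_1<i_2<\cdots\}$. If the larger elements of the pairs of $M$ are listed in increasing order, the $l$-th one is at least $i_{2l}$. Equality holds for all $l$ only for the matching $\{i_1,i_2\},\{i_3,i_4\},\dots$, so this matching dominates the sum.

Define vectors $r_i,o_i,p_i\in\{0,1\}^Z$ as the indicators of the following conditions on $q$:
\[
r_i:\ q(a_i)=1,\qquad o_i:\ i\in I(q),\qquad p_i:\ i\in\{i_2,i_4,\dots\}.
\]
We have shown that $|A_q|=e^{L(q)T+O(1)}$, where
\[
L=\sum_{i=1}^g\bigl(-\lambda_i(r_i-o_i)+\mu_io_i-2\nu_ip_i\bigr)\in\RR^Z.
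\]
Now $\chi_{a_i}=1-2r_i$, $\varphi_i=1-2o_i$ and $u_i-u_{i-1}=4p_i-2o_i$. By hypothesis, the vectors $r_i,o_i,p_i$ thus span $\RR^Z$ modulo constants. So $L$ ranges over a non-empty open subset of $\RR^Z/\RR1$. Since $F_0$ is homogeneous, we can choose $L$ so that its monomials have pairwise distinct growth rates. One of them then dominates, contradicting $F_0((A_q)_q)=0$.
\end{proof}

\section{Enlarging a frame through averaging}\label{sec:moves}

We want each new hyperbolic pair to add three dimensions to the tropical span. The vectors $\chi_{a_i}$ and $\varphi_i$ can be made independent greedily. The products $u_i$ are harder, because they depend on all earlier choices. We deal with them by first choosing a long block of pairs and then inserting a few random pairs in front of it. This multiplies all products in the block by one random sign vector.

Throughout this section, $n$ is larger than an absolute constant.

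\begin{definition}
Let $\cF$ be a frame, and let $W\subseteq V$ be the orthogonal complement of its pairs. The \emph{depth} of $\cF$ is $j=\frac12\dim W$. We call $\cF$ \emph{admissible} if every sum of two or four elements of $Z$ that vanishes on $W$ vanishes on $V$.
\end{definition}

The empty frame is admissible, and admissibility does not depend on the order of the pairs. Let $D$ be the set of non-zero $x\in W$ such that $\langle x,\cdot\rangle$ is the restriction to $W$ of a sum of two or four elements of $Z$. Then $|D|\leq n^4/4$. Appending a hyperbolic pair $(a,b)$ of $W$ to an admissible frame gives an admissible frame exactly when $a,b,a+b\notin D$.

Here is the main result of this section. We write $\|\cdot\|_F$ for the Frobenius norm of a matrix, which bounds its operator norm.

\begin{proposition}\label{pr:block}
Let $\cF$ be an admissible frame whose tropical span has codimension $\rho\geq1000\sqrt n$. Set
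\[k=\Bigl\lfloor\frac{\rho}{1000\sqrt n}\Bigr\rfloor\qquad\text{and}\qquad r=\lceil\log_2n\rceil+1.\]
If $\cF$ has depth at least $k+r+4\log_2n$, then it extends by $k+r$ pairs to an admissible frame $\cF'$ with $\dim U(\cF')\geq\dim U(\cF)+3k$.
\end{proposition}

\begin{proof}
Let $P$ be the orthogonal projection onto $U(\cF)^\perp$, and let $h\in\RR^Z$ be its diagonal. The entries of $h$ lie in $[0,1]$ and sum to $\rho$, so $h\cdot h\leq\rho$. Since $\rho\leq n$, we have
\begin{equation}\label{eq:sizes}
k^2n\leq10^{-6}\rho^2\qquad\text{and}\qquad k\leq k^2\leq10^{-6}\rho.
\end{equation}

\smallskip
\emph{Step 1: choosing the block.} We append pairs $(a_1,b_1),\dots,(a_k,b_k)$ one at a time, keeping the frame admissible. Let $\varphi_i$ be their parity vectors, and let $z_0$ be the product of the parity vectors of $\cF$. Put
\[
z_i=z_{i-1}\varphi_i,\qquad w_i=2z_i-z_{i-1},\qquad U_i=U(\cF)+\operatorname{span}\{\chi_{a_l},\varphi_l:l\leq i\}.
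\]
The entries of $w_i$ have absolute value $1$ or $3$. We claim that the pairs can be chosen so that
\begin{equation}\label{eq:blockGoals}
\dim U_i=\dim U_{i-1}+2\qquad\text{and}\qquad\sum_{l<i}\bigl((hw_l)\cdot w_i\bigr)^2\leq1008\,kn.
\end{equation}

To choose $a_i$, we apply Lemma~\ref{lm:selection} below with $X=D\cup\{0\}$. Let $A$ be the projection onto $U_{i-1}^\perp$, so that $\|A\|_F^2\geq\rho-2k\geq\rho/2$. Let $B$ have the rows $h$ and $hw_lz_{i-1}$ for $l<i$, so that $\|B\|_F^2\leq9k\rho$. We obtain $a_i\notin X$ with $\chi_{a_i}\notin U_{i-1}$ and
\begin{equation}\label{eq:firstBound}
(h\cdot\chi_{a_i})^2+\sum_{l<i}\bigl((hw_lz_{i-1})\cdot\chi_{a_i}\bigr)^2\leq72\,kn.
\end{equation}
By~\eqref{eq:sizes} this gives $|h\cdot\chi_{a_i}|\leq\rho/5$. Hence the $0/1$-vector $\xi=(1-\chi_{a_i})/2$ satisfies $h\cdot\xi\geq2\rho/5$.

To choose $b_i$, we apply the lemma on the hyperplane $\langle a_i,\cdot\rangle=1$, with $X=D\cup(D+a_i)$. Let $P'$ be the projection onto $(U_{i-1}+\RR\chi_{a_i})^\perp$, and put $Af=P'(\xi f)$. Since $P-P'$ is a projection of rank at most $2k$, we have
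\[\|A\|_F^2=\sum_q\xi(q)P'_{qq}\geq2\rho/5-2k\geq\rho/3.\]
Let $B$ have the rows $2\xi hw_lz_{i-1}$ for $l<i$, so that $\|B\|_F^2\leq36k\rho$. We obtain $b_i\notin X$ with $\xi\chi_{b_i}\notin U_{i-1}+\RR\chi_{a_i}$ and
\begin{equation}\label{eq:secondBound}
\sum_{l<i}\bigl((2\xi hw_lz_{i-1})\cdot\chi_{b_i}\bigr)^2\leq432\,kn.
\end{equation}
By~\eqref{eq:parity}, we have $2\varphi_i=1+\chi_{a_i}+2\xi\chi_{b_i}$, which proves the first part of~\eqref{eq:blockGoals}. We also have $w_i=z_{i-1}(\chi_{a_i}+2\xi\chi_{b_i})$, so~\eqref{eq:firstBound} and~\eqref{eq:secondBound} prove the second part.

\smallskip
\emph{Step 2: a weighted Gram matrix.} Consider the symmetric $k\times k$ matrix with entries $(hw_l)\cdot w_i$. Its diagonal entries are at least $\rho$. By~\eqref{eq:blockGoals} and~\eqref{eq:sizes}, its off-diagonal part has Frobenius norm at most $\sqrt{2016\,k^2n}\leq0.045\rho$.

Let $P^*$ be the projection onto $U_k^\perp$, with diagonal $h^*$. The vector $h-h^*$ is non-negative and its entries sum to $2k$. Replacing $h$ by $h^*$ therefore changes each entry of the matrix by at most $18k$, and the change has Frobenius norm at most $18k^2$. It follows that all eigenvalues of the matrix $G^*=\bigl((h^*w_l)\cdot w_i\bigr)_{l,i}$ are at least $0.9\rho$.

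\smallskip
\emph{Step 3: inserting random pairs.} Choose $r$ further pairs at random as in Lemma~\ref{lm:signs} below, and let $Q$ be the product of their parity vectors. Let $\cF'$ consist of the pairs of $\cF$, then the $r$ random pairs, and then the $k$ pairs of Step~1. This frame is admissible. Its tropical span contains $U_k$ and $Qz_0,\dots,Qz_k$, hence also $Qw_1,\dots,Qw_k$. It suffices to show that the vectors $P^*(Qw_i)$ are linearly independent for some outcome.

Their Gram matrix is $G^*+Y$, where
\[
Y_{li}=\sum_{\{q,q'\}}m_{qq'}\,Q(q)Q(q'),\qquad m_{qq'}=P^*_{qq'}\bigl(w_l(q)w_i(q')+w_l(q')w_i(q)\bigr),
\]
and the sum runs over the two-element subsets of $Z$. Since $|m_{qq'}|\leq18|P^*_{qq'}|$ and $\|P^*\|_F^2\leq\rho$, we have $\sum m_{qq'}^2\leq162\rho$. The symmetric difference of two distinct pairs has two or four elements. So Lemma~\ref{lm:signs} and the Cauchy--Schwarz inequality give
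\[
\EE\,Y_{li}^2\leq\sum m_{qq'}^2+n^{-2}\Bigl(\sum|m_{qq'}|\Bigr)^2\leq\frac32\sum m_{qq'}^2\leq243\rho.
\]
For some outcome, then, $\|Y\|_F\leq\sqrt{243\,k^2\rho}\leq0.016\rho$. For this outcome $G^*+Y$ is positive definite, as required.
\end{proof}

The estimate in Step~3 is the standard second moment computation for four-wise independent signs, as in~\cite{AMS}. We now prove the two lemmas used above. The first selects one vector.

\begin{lemma}\label{lm:selection}
Let $W$ be the complement of an admissible frame of depth at least $4\log_2n$. Let $\Omega$ be either $W$, or the set $\{b\in W:\langle a,b\rangle=1\}$ for some $a\in W\smallsetminus(D\cup\{0\})$. Let $A$ and $B$ be real matrices with columns indexed by $Z$, where $A$ has operator norm at most $1$ and $t=\|A\|_F^2\geq1$. Then, for every set $X$ with at most $n^4$ elements, there is $v\in\Omega\smallsetminus X$ with
\[A\chi_v\neq0\qquad\text{and}\qquad\|B\chi_v\|^2\leq4n\|B\|_F^2/t.\]
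\end{lemma}

\begin{proof}
For $q\neq q'$, admissibility gives $\chi_v(q)\chi_v(q')=(-1)^{\langle x,v\rangle}$ on $W$, for some $x\in D$. This function has mean zero on $\Omega$. Hence, for uniformly random $v\in\Omega$, we have $\EE\|A\chi_v\|^2=t$ and $\EE\|B\chi_v\|^2=\|B\|_F^2$.

Since $\|A\chi_v\|^2\leq n$, the first condition holds with probability at least $t/n$. By Markov's inequality, the second fails with probability at most $t/(4n)$. Finally $|\Omega|\geq n^8/2$, so $v\in X$ has probability at most $2n^{-4}<t/(2n)$.
\end{proof}

The second lemma shows that logarithmically many random pairs produce almost four-wise independent signs. This holds even if $Z$ has many affine dependencies, because parity is a quadratic function of the characteristic.

\begin{lemma}\label{lm:signs}
Let $r=\lceil\log_2n\rceil+1$, and take an admissible frame of depth at least $r+4\log_2n$. Append $r$ pairs successively, each uniformly at random among those that preserve admissibility. Let $Q$ be the product of their parity vectors. Then
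\[\Bigl|\EE\prod_{q\in S}Q(q)\Bigr|\leq n^{-2}\qquad\text{for all }S\subseteq Z\text{ with }|S|\in\{2,4\}.\]
\end{lemma}

\begin{proof}
Consider one step, with current complement $W$ and depth $j$, so that $2^j\geq n^4$. For $T\subseteq S$, let $q_T$ be the restriction to $W$ of $\sum_{q\in T}q$. If $|T|$ is odd, then $q_T$ is a non-degenerate quadratic form, and $(-1)^{q_T}$ has mean $\pm2^{-j}$ on $W$. If $|T|$ is even, then $q_T$ is linear. By admissibility, it vanishes only when $T=\emptyset$, or when $T=S$ has four elements with sum zero on $V$. In the latter case we call $S$ \emph{dependent}.

Let $(a,b)$ be a uniformly random hyperbolic pair in $W$, with parity vector $\varphi$. Put $T(a)=\{q\in S:q(a)=1\}$. By Fourier inversion, the law of $T(a)$ is within $O(2^{-j})$ of the uniform law on the even subsets of $S$ if $S$ is dependent, and on all subsets otherwise. Moreover,
\[\prod_{q\in S}\varphi(q)=(-1)^{q_{T(a)}(b)}.\]
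Fix $a$ and average over the $b$ with $\langle a,b\rangle=1$. The result is the mean of $(-1)^{q_{T(a)}}$ on $W$ minus the mean of $(-1)^{q_{T(a)}+\langle a,\cdot\rangle}$. It equals $1$ if $q_{T(a)}=0$. In all other cases it is $O(2^{-j})$, provided that $a\notin D$.

The event that one of $a,b,a+b$ lies in $D$ has probability at most $3|D|/(4^j-1)=O(n^{-4})$. Conditioning on its complement, we conclude that
\[\EE\prod_{q\in S}\varphi(q)=\kappa_S+O(n^{-4}),\]
where $\kappa_S=1/4$ if $|S|=2$ or $S$ is dependent, and $\kappa_S=1/16$ otherwise.

The number $\kappa_S$ does not depend on the earlier choices, and the error term is uniform. So the expectation $e_i$ of the product over the first $i$ steps satisfies $|e_i|\leq|e_{i-1}|/4+O(n^{-4})$. Hence $|e_r|\leq4^{-r}+O(n^{-4})\leq n^{-2}$.
\end{proof}

\section{Proof of the independence theorem for theta constants}\label{sec:proof}

We now iterate Proposition~\ref{pr:block} and count the pairs used.

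\begin{proof}[Proof of Theorem~\ref{thm:constants}]
It suffices to find $c$ that works for all large $g$, since increasing $c$ makes the statement vacuous in the remaining genera. Subsets of independent sets are independent. So we may assume that $Z$ has exactly $n=\lfloor3g-c\sqrt g(\log g)^2\rfloor$ elements, and that $g\leq n\leq3g$.

Start with the empty frame. As long as its tropical span has codimension $\rho\geq1000\sqrt n$, apply Proposition~\ref{pr:block}. Each application lowers $\rho$ by at least $3k$, so the numbers $k$ add up to at most $n/3$. Moreover $k\geq\rho/(2000\sqrt n)$, so each application multiplies $\rho$ by at most $1-3/(2000\sqrt n)$. There are thus $O(\sqrt n\log n)$ applications, and each uses $r=O(\log n)$ random pairs.

Once $\rho<1000\sqrt n$, we add one pair at a time. If $\rho\geq1$, apply Lemma~\ref{lm:selection} with $B=0$ and with $A$ the projection onto the orthogonal complement of the tropical span. This gives $a\notin D\cup\{0\}$ with $\chi_a$ outside the span. We complete it to a hyperbolic pair with $b\notin D\cup(D+a)$. After at most $1000\sqrt n$ such steps, the tropical span is $\RR^Z$.

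At every stage, the pairs already used together with those required by the next step number at most $n/3+c_1\sqrt n(\log n)^2$, for an absolute constant $c_1$. On the other hand,
\[g-n/3\geq(c/3)\sqrt g\,(\log g)^2.\]
If $c$ is large enough, a depth of at least $4\log_2n$ therefore always remains, and every step is permitted. Proposition~\ref{pr:criterion} now shows that the theta constants indexed by $Z$ are independent.
\end{proof}

\section{Generic edge lengths and sharpness of the bounds}\label{sec:final}

We first derive the tropical statements from the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:tropical}]
Consider the curves on which some odd theta characteristic has $h^0>1$, or some $g$ theta hyperplanes are dependent. They form a closed substack of $\cM_g$ defined over $\QQ$, which by Theorem~\ref{thm:hyperplanes} is not all of $\cM_g$.

The stable curve with rational components and dual graph $G$ has versal deformation ring $\QQ[[t_e:e\in E(G)]]$, where $t_e$ smooths the node $e$. Choose a non-zero series $f$ in the ideal of the closure of this substack. A curve over $\K$ with skeleton $G$ and edge lengths $\ell_e$ determines a point with $\val(t_e)=\ell_e$.

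By Dickson's lemma, only finitely many monomials of $f$ are minimal under divisibility. If $\ell$ avoids finitely many hyperplanes, these have distinct valuations. All non-zero coefficients of $f$ have valuation zero, so $f$ has a unique term of least valuation at our point. Hence it does not vanish there, which proves (i).

For (ii), the ratios of the $n$ given theta constants define a rational map from a level cover of $\cM_g$ to the torus $\mathbb{G}_m^{n-1}$, over $\overline{\QQ}$. By Theorem~\ref{thm:constants}, its image contains a dense open set. The points of $(\K^*)^{n-1}$ with any prescribed valuations are Zariski dense, so one of them lies in the image.
\end{proof}

We close with two examples that mark the limits of the main theorems.

\begin{example}
Let $C$ be hyperelliptic of genus $g\geq3$. Any $g-1$ distinct Weierstrass points sum to an odd theta characteristic with $h^0=1$. A fixed Weierstrass point occurs in $\binom{2g+1}{g-2}\geq g$ of these sums, and the corresponding differentials all vanish at it. So Theorem~\ref{thm:hyperplanes} fails for every hyperelliptic curve. It holds for a general curve of each gonality at least three, because each gonality locus is irreducible and has the trigonal locus in its closure.
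\end{example}

\begin{example}
Let $g=2$, and let $e_1,\dots,e_6$ be the branch points. For $3\leq k\leq6$, let $\theta_k$ be the theta constant attached to the triple $\{1,2,k\}$. By Thomae's formula~\cite[Chapter IIIa, \S8]{Mum}, up to signs and a common factor, $\theta_k^4$ equals
\[\frac{(e_k-e_1)(e_k-e_2)}{\prod_{l\geq3,\ l\neq k}(e_k-e_l)}.\]
These four numbers sum to zero by the residue theorem. So in genus two there is a dependent set of $3g-2$ theta constants. We do not know whether such sets exist in arbitrarily large genus, that is, whether the bound in Theorem~\ref{thm:constants} can be improved to $3g-2$ for large $g$.
\end{example}

\end{document}
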